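\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\G}{\boldsymbol\Gamma}
\newcommand{\ray}{\mathfrak r}
\newcommand{\s}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\sgn}{sgn}

\title{Tropical spin disks and FJRW theory in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
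We define a count of tropical disks in the plane for the Landau--Ginzburg
model $(x^r+y^s,\mu_r\times\mu_s)$. We prove that the counts are the open
FJRW invariants of Gross, Kelly and Tessler, with arbitrary descendents,
for a suitable family of boundary conditions. Moving the end point of the
disks produces Landau--Ginzburg wall-crossing. This answers, for their
theory, their question about a tropical construction.

The multiplicities are Mikhalkin's determinants shifted by the weights
$(1/r,1/s)$, and the marked vertices have a fractional number of ends. As a
consequence, the closed genus zero invariants of the model, including
Witten's $r$-spin numbers, are weighted counts of plane tropical curves
through points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Closed FJRW invariants}
Let $r,s\geq 2$ and let $W_0=x^r+y^s$. A \emph{twist} is a pair of integers
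$(a,b)$ with $0\leq a\leq r-2$ and $0\leq b\leq s-2$. The theory of Fan,
Jarvis and Ruan~\cite{FJR} for the pair $(W_0,\mu_r\times\mu_s)$ has genus
zero invariants
\[
\Big\langle \prod_i\tau_{d_i}^{(a_i,b_i)}\Big\rangle^c .
\]
They are integrals over the moduli space of stable rational curves with an
$r^{th}$ root of $\omega(-\sum a_ip_i)$ and an $s^{th}$ root of
$\omega(-\sum b_ip_i)$. The integrand is $\prod\psi_i^{d_i}$ times the Euler
class of the Witten bundle, which is dual to $R^1\pi_*$ of the sum of the two
roots. We normalize so that the non-zero three point invariants equal $1$. For
$s=2$, these are Witten's $r$-spin numbers~\cite{Wi}.

\subsection{Open FJRW invariants}\label{ssec:open}
Gross, Kelly and Tessler~\cite{GKT} constructed the analogous theory for
disks, extending the rank one theories of~\cite{PST,BCT}. The moduli spaces
have boundary, and the invariants depend on a family $\s$ of canonical boundary
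conditions. We recall the classification of their possible values.

For $p=(p_1,p_2)\in\R^2$, write
\[
w(p)=p_1+p_2,\qquad \G(p)=\Gamma(p_1)\Gamma(p_2),
\]
and let $\{p\}\in[0,1)^2$ be the fractional part. An inequality between
vectors is required to hold in both coordinates. Let $e_1,e_2$ be the standard
basis, and put
\[
\Lambda=\tfrac1r\Z\times\tfrac1s\Z,\qquad \rho=\big(\tfrac1r,\tfrac1s\big),
\qquad z^k=x^{rk_1}y^{sk_2}.
\]
So, $W_0=z^{e_1}+z^{e_2}$.

Fix a non-empty finite set $I$ and, for each $i\in I$, a twist $(a_i,b_i)$ and
an integer $\bar d_i\geq0$. Let $\alpha_i=(a_i/r,b_i/s)$. For $J\subseteq I$ and
$d=(d_i)_{i\in J}$ with $0\leq d_i\leq\bar d_i$, define
\begin{gather*}
\alpha_J=\sum_{i\in J}\alpha_i,\qquad
\delta_J=\sum_{i\in J}\big(w(\alpha_i)+d_i-1\big),\\
E(J,d)=\big\{k\in\alpha_J+\Z^2\ \big|\ k\geq0,\ w(k)=\delta_J+1\big\}.
\end{gather*}
A \emph{system} is a collection of rational numbers $\nu(J,d,k)$ indexed by all
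such $J,d$ and all $k\in E(J,d)$. The open FJRW invariants for $\s$ form the
system
\[
\nu^\s(J,d,k)=\Big\langle\prod_{i\in J}\tau_{d_i}^{(a_i,b_i)}\,
\sigma_1^{rk_1}\sigma_2^{sk_2}\sigma_{12}\Big\rangle^{\s,o},
\]
where $\sigma_1,\sigma_2,\sigma_{12}$ denote the three kinds of boundary
markings. For a system $\nu$ and $J\neq\emptyset$, let
\[
\CA(J,d;\nu)=\sum_{\{J_1,\ldots,J_h\}}\ \sum_{k^j\in E(J_j,d)}
\frac{\G(\rho+k^1+\cdots+k^h)}{\G(\rho+\{\alpha_J\})}
\prod_{j=1}^h\nu(J_j,d,k^j).
\]
The first sum is over unordered partitions of $J$ into non-empty sets, and $d$
is restricted to each part.

\begin{thm}[Gross--Kelly--Tessler~\cite{GKT}]\label{thm:gkt}
A system $\nu$ equals $\nu^\s$ for some family $\s$ of canonical boundary
conditions if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nu(\emptyset,e_1)=\nu(\emptyset,e_2)=-1$,
\item $\CA(\{i\},d;\nu)=(-1)^{d_i}$ for all $i$ and $d$,
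\item $\CA(J,d;\nu)=0$ whenever $|J|\geq2$ and $E(J,d)\neq\emptyset$.
\end{enumerate}
Moreover, suppose $|J|\geq2$ and $E(J,d)=\emptyset$, and suppose
$\{\alpha_J\}=(a/r,b/s)$ for a twist $(a,b)$. Then, with
$d_0=w(\{\alpha_J\})-\delta_J-2$,
\begin{equation}\label{eq:gktclosed}
\CA(J,d;\nu^\s)=\Big\langle\tau_{d_0}^{(r-2-a,\,s-2-b)}
\prod_{i\in J}\tau_{d_i}^{(a_i,b_i)}\Big\rangle^c .
\end{equation}
\end{thm}

Systems satisfying (i)--(iii) are called \emph{chamber indices}
in~\cite{GKT}. They form a torsor under the Landau--Ginzburg wall-crossing
group. Its Lie algebra is spanned by multiples of the vector fields
\begin{equation}\label{eq:fields}
x^py^q\big((p+1)y\partial_y-(q+1)x\partial_x\big),\qquad p,q\geq0 .
\end{equation}

The list of open problems in~\cite[Section~6]{GKTs} asks for a tropical
version of open FJRW theory. The purpose of our paper is to give one.

\subsection{Construction of the tropical theory}\label{ssec:constr}
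For each $i\in I$, choose a point $P_i\in\R^2$ and a vector $\eps_i>0$. Write
$\eps_J=\sum_{i\in J}\eps_i$. We require
\begin{equation}\label{eq:eps}
\eps_I<\big(\tfrac1r,\tfrac1s\big),
\end{equation}
and we require the coordinates of all the $P_i$ and $\eps_i$ to be
algebraically independent over $\Q$. Let $F$ be the field they generate. A point
of $\R^2$ is \emph{general} if it lies on no line defined over $F$. The vectors
$\eps_i$ may be arbitrarily small. They serve to separate edges which would
otherwise be parallel or contracted.

Fix $d=(d_i)_{i\in I}$, and put $\beta_i=\alpha_i+\rho$.

\begin{definition}\label{def:disk}
A \emph{tropical spin disk}, or \emph{disk} for short, has an \emph{end point}
$p\in\R^2$, a \emph{label} $J\subseteq I$, an \emph{exponent} $k\in\Lambda$,
and an \emph{index} equal to $0$ or $2$. Its \emph{velocity} is $v=k+\eps_J$.
Disks are defined recursively.

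For $j=1,2$ and any $p$, the half-line $p-\R_{\geq0}e_j$ is a disk of index $2$
with label $\emptyset$ and exponent $e_j$. These disks are called
\emph{trivial}.

Any other disk consists of a \emph{last vertex} $q\in\R^2$, an unordered
collection of \emph{incoming} disks ending at $q$ with pairwise disjoint labels,
and an edge from $q$ to an end point $p\in q+\R_{>0}v$. The last vertex is of one
of the following two kinds.
\begin{enumerate}
\item\label{it:marked}
A \emph{marked vertex}. Here $q=P_i$. There are $h\geq0$ incoming disks, all
non-trivial and of index $2$. Their labels $J_1,\ldots,J_h$ do not contain $i$.
Let $k^1,\ldots,k^h$ be their exponents. The vertex carries a vector $n\in\Z^2$
with $w(n)=d_i-1-h$. The new disk has index $0$, and
\[
J=\{i\}\cup J_1\cup\cdots\cup J_h,\qquad k=\alpha_i+n+k^1+\cdots+k^h .
\]
The multiplicity of the vertex is $(-1)^{d_i}\gamma_i(n)$, where
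\[
\gamma_i(n)=\frac{\G(\beta_i)}{\G(\beta_i+n+e_1+e_2)} .
\]
\item
An \emph{unmarked vertex}. There are two incoming disks, with exponents $k',k''$
and velocities $v',v''$, and the first has index $0$. The new disk has the index
of the second. Its label is the union of the two labels, and $k=k'+k''$. The
multiplicity of the vertex is
\[
\sgn\det(v',v'')\cdot
\begin{cases}
\det(k'+\rho,\,k''+\rho),&\text{in index }0,\\
\det(k'+\rho,\,k''),&\text{in index }2.
\end{cases}
\]
\end{enumerate}
The multiplicity $\Mult(D)$ of a disk $D$ is the product of the multiplicities
of its vertices. It is a rational number.
\end{definition}

Thus a disk is a tree in the plane which passes through the points $P_i$ for
$i\in J$ and is balanced at the other vertices. We will see that only finitely
many disks end at a general point $Q$. Define
\[
N(J,d,k;Q)=\sum_D\Mult(D),
\]
where $D$ runs over the disks of index $2$ with label $J$ and exponent $k$ ending
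at $Q$. This number depends only on the $d_i$ with $i\in J$. Let
\[
R=\R[t_i: i\in I]/(t_i^2: i\in I),\qquad t_J=\prod_{i\in J}t_i .
\]
The \emph{tropical potential} is
\[
W(Q)=\sum_{J,k}N(J,d,k;Q)\,t_Jz^k .
\]

\subsection{Correspondence theorems}
\subsubsection{Open invariants}
Consider the two quadrants
\[
U_+=\{p\mid p>P_i\text{ for all }i\},\qquad
U_-=\{p\mid p<P_i\text{ for all }i\}.
\]

\begin{thm}\label{thm:open}
Let $Q\in U_+$ be general. Every disk of index $2$ with label $J$ ending at $Q$
has its exponent in $E(J,d)$. There is a family $\s$ of canonical boundary
conditions such that
\[
\Big\langle\prod_{i\in J}\tau_{d_i}^{(a_i,b_i)}\,
\sigma_1^{rk_1}\sigma_2^{sk_2}\sigma_{12}\Big\rangle^{\s,o}
=(-1)^{|J|-1}N(J,d,k;Q)
\]
simultaneously for all $J\subseteq I$, all $d\leq\bar d$ and all $k\in E(J,d)$.
\end{thm}

\subsubsection{Wall-crossing}
A disk of index $0$ is rigid apart from the length of its last edge. Prolonging
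that edge to infinity, we obtain an oriented \emph{ray} $\ray$. Rays coming from
different disks are regarded as distinct, even if they overlap. For
$m\in\Lambda$, define a derivation $X_m$ of $R[\Lambda]$ by
\[
X_m(z^k)=\det(m+\rho,\,k)\,z^{k+m}.
\]
If $z^m=x^py^q$ with $p,q\geq0$, then $rsX_m$ is the vector
field~\eqref{eq:fields}. For a ray $\ray$ with label $J$ and exponent $m$, put
\[
X_\ray=\Mult(\ray)\,t_JX_m .
\]

\begin{thm}\label{thm:wall}
Only finitely many rays meet $U_+$, and their exponents are non-negative.
Consider a polygonal path in $U_+$ from $Q$ to $Q'$ which has general vertices
and avoids $F^2$. If it crosses the rays $\ray_1,\ldots,\ray_c$ in that order,
then
\[
W(Q')=\exp(\pm X_{\ray_c})\cdots\exp(\pm X_{\ray_1})\,W(Q).
\]
The sign is positive when the path goes from the right of the ray to its left.
Rays crossed simultaneously may be listed in any order.
\end{thm}

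\subsubsection{Closed invariants}
A \emph{tropical spin curve} with label $J$ and root $Q$ is an unordered
collection $D_1,\ldots,D_h$ of non-trivial disks of index $2$ ending at $Q$ whose
labels partition $J$. We think of the disks as joined at a vertex at $Q$. If their
exponents are $k^1,\ldots,k^h$, the multiplicity of the curve is
\[
(-1)^{|J|+h}\,\frac{\G(\rho+k^1+\cdots+k^h)}{\G(\rho+\{\alpha_J\})}
\prod_{j=1}^h\Mult(D_j).
\]
Let $N^c(J,d;Q)$ be the sum of these multiplicities, whenever no pole of $\G$
occurs.

\begin{thm}\label{thm:closed}
Let $|I|\geq2$. Suppose the twist $(a_0,b_0)$ and the integer $d_0\geq0$ satisfy
\[
\{\alpha_I\}=\Big(\frac{r-2-a_0}{r},\frac{s-2-b_0}{s}\Big),\qquad
d_0=w(\{\alpha_I\})-\delta_I-2 .
\]
Then, for every general point $Q\in\R^2$,
\[
\Big\langle\tau_{d_0}^{(a_0,b_0)}\prod_{i\in I}\tau_{d_i}^{(a_i,b_i)}
\Big\rangle^c=N^c(I,d;Q).
\]
\end{thm}

The two conditions are the existence of the roots and the dimension constraint.
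The invariant vanishes when either fails. So, Theorem~\ref{thm:closed} covers all
the closed genus zero invariants.

\subsection{Formulas in rank one}
When the second twists vanish and $Q$ lies far to the right, the variable $y$
decouples.

\begin{thm}\label{thm:rankone}
Suppose $b_i=0$ and $d_i\geq1$ for all $i$. Let $l=|I|$ and
\[
\kappa=r+\sum_{i\in I}\big(a_i+r(d_i-1)\big).
\]
Let $Q\in U_+$ be general, with first coordinate sufficiently large in terms of
the second. Then $N(I,d,k;Q)$ vanishes unless $k=(\kappa/r,0)$, in which case
\[
N(I,d,k;Q)=\frac{(\kappa+l-1)!}{r^{l-1}\,\kappa!}
\prod_{i\in I}(-1)^{d_i}
\frac{\Gamma\big(\frac{a_i+1}{r}\big)}{\Gamma\big(\frac{a_i+1}{r}+d_i\big)} .
\]
\end{thm}

Take $r=2$. Pandharipande, Solomon and Tessler~\cite[Theorem~1.4]{PST}
evaluated the descendent integrals of disks with all $d_i\geq1$ as
\[
\big\langle\tau_{d_1}\cdots\tau_{d_l}\sigma^{\kappa+1}\big\rangle^o_0
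=\frac{(\kappa+l-1)!}{\prod_i(2d_i-1)!!} .
\]
Hence, the tropical count is $(-1)^{\sum d_i}\,2^{\kappa/2}/\kappa!$ times
their bracket. The power of $2$ undoes their normalization, and $\kappa!$ is the
number of cyclic orders of the boundary markings. Up to sign, the tropical count
is therefore the Euler number of one component of their moduli space.

\subsection{Context and motivation}
\subsubsection{Earlier work}
Mikhalkin~\cite{Mi} proved the correspondence theorem for curves in toric
surfaces, and Markwig and Rau~\cite{MR} treated descendents. The closest earlier
work is that of Gross~\cite{Gr}, who counted tropical disks through points in
order to deform the mirror potential of $\mathbb P^2$ in flat coordinates.
Overholser~\cite{Ov} added descendents by allowing marked vertices of higher
valence. From these two papers we take the two kinds of disks, the rays issuing
from the marked points, and the idea of computing a period by moving $Q$. The
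analogy between~\cite{Gr} and open FJRW theory is due to~\cite{GKT}.

Proposition~\ref{prop:jump} is a form of the consistency of broken
lines~\cite{Gr,CPS}. Its inductive proof is in the spirit of~\cite{CM}.
Square-zero variables are used as in~\cite{Gr,GPS}, and a perturbation similar
to our $\eps_i$ appears in the flow tree formula~\cite{AB}. The derivations $X_m$
span a Lie algebra of the type introduced by Block~\cite{Bl}.

For spin curves, Abreu, Pacini and Secco~\cite{APS} studied tropical moduli
spaces of roots. Cavalieri, Kelly and Silversmith~\cite{CKS} realized the closed
genus zero $r$-spin class as a tropical cycle and deduced a formula for the
primary invariants. Both works concern abstract closed curves.

\subsubsection{Spin versus toric}
With $\rho$ and the $\eps_i$ set to zero, the multiplicity of an unmarked vertex
is Mikhalkin's. The shift by $\rho$ records that the volume form is
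$dx\wedge dy$ and not $d\log x\wedge d\log y$.

The marked vertices differ more substantially. If $\beta_i+n$ were a
non-negative integer vector, the denominator of $\gamma_i(n)$ would count the
permutations of that many trivial ends in the two directions. Here the numbers of
ends are fractional, and they may be negative. As a result, infinitely many rays
issue from each $P_i$, and they accumulate along a line. The period of $W(Q)$ does
not change across any ray, but it jumps across these lines. The jumps give
condition~(ii) of Theorem~\ref{thm:gkt}. Condition~(iii) follows from an
inequality for the disks ending in $U_-$.

\subsubsection{Scope}
We compare the tropical counts with integrals over moduli spaces through
Theorem~\ref{thm:gkt}. Apart from that theorem, the proofs are self-contained. We
do not construct the family $\s$ directly, and we do not claim that every chamber
index is a tropical count. The point insertion theories of Tessler and Zhao, also
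surveyed in~\cite{GKTs}, are not considered.

\subsection{Plan of the paper}
In Section~\ref{sec:moduli} we describe the families of tropical disks and prove
that the counts are finite. Section~\ref{sec:wall} determines the jumps of the
potential and proves Theorem~\ref{thm:wall}. In Section~\ref{sec:periods} we
compute the period of the potential and deduce Theorems~\ref{thm:open}
and~\ref{thm:closed}. Section~\ref{sec:rankone} treats rank one and ends with
examples.

\section{Moduli of tropical disks}\label{sec:moduli}

\subsection{Conventions}\label{ssec:conv}
We keep $d=(d_i)_{i\in I}$ fixed. For $J\subseteq I$, let $F_J\subseteq F$ be the
field generated by the coordinates of $P_i$ and $\eps_i$ for $i\in J$. Write
\[
\xi(p)=p_1-p_2,\qquad L_i=\{p\mid w(p)=w(P_i)\}.
\]
The lines $L_i$ are parallel and distinct.

The set of disks does not involve $\rho$. Only the multiplicities do. In
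Sections~\ref{sec:wall} and~\ref{sec:periods} it is convenient to let $\rho$ be
any vector with positive coordinates, while $\Lambda$, the $\alpha_i$ and
condition~\eqref{eq:eps} stay as they are. The multiplicities are continuous in
$\rho$, since $\beta_i>0$ and $1/\Gamma$ is entire.

The first observation follows by induction from Definition~\ref{def:disk}. The
second follows from the algebraic independence of the $\eps_i$.

\begin{obs}\label{obs:weight}
A disk with label $J$ has exponent $k\in\alpha_J+\Z^2$. In index $0$, we have
$w(k)=\delta_J$ and there are $|J|-1$ unmarked vertices. In index $2$, we have
$w(k)=\delta_J+1$ and there are $|J|$ unmarked vertices.
\end{obs}

\begin{obs}\label{obs:indep}
If two disks have disjoint labels and at least one is non-trivial, then their
velocities are linearly independent.
\end{obs}

\subsection{Types and cells}
The \emph{type} of a disk is the data which remain after we forget the positions
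of the vertices and of the end point. The type determines the label, exponent,
index and multiplicity. The \emph{cell} of a type is the set of end points of the
disks of that type.

\begin{lm}\label{lm:cells}
A disk is determined by its type and its end point. A non-empty cell with label
$J$ and velocity $v$ has the following form.
\begin{enumerate}
\item In index $0$, it is $q+\R_{>0}v$ with $q\in F_J^2$.
\item In index $2$, it is an open convex polyhedron bounded by lines defined over
$F_J$.
\end{enumerate}
\end{lm}

\begin{proof}
We use induction on the number of vertices. The cell of a trivial type is $\R^2$.
In index $0$, the last vertex is either a point $P_i$ or the intersection of two
cells of index $0$. These cells are not parallel by Observation~\ref{obs:indep}.

In index $2$, the possible positions of the last vertex form the intersection
$\sigma$ of a cell of index $0$ with a cell of index $2$. So, $\sigma$ is an open
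interval whose finite ends lie in $F_J^2$. By Observation~\ref{obs:indep}, the
vector $v=v'+v''$ is transverse to the direction $v'$ of $\sigma$. The cell is
$\sigma+\R_{>0}v$, and the end point determines the last vertex.
\end{proof}

Thus the rays are the types of index $0$ with non-empty cell. We use the same
symbol for a ray and its cell.

\begin{lm}\label{lm:generic}
Let $\ray$ be a ray with label $J$, and let $J'\cap J=\emptyset$. The initial
point of $\ray$ lies on no line defined over $F_{J'}$, and the line containing
$\ray$ contains no point of $F_{J'}^2$. In particular, $P_i$ lies on no line
defined over $F_{I\setminus\{i\}}$.
\end{lm}

\begin{proof}
The initial point is obtained from the points $P_i$ with $i\in J$ by repeatedly
drawing lines in the directions of velocities and intersecting them. So, it has
the form $\sum_{i\in J}A_iP_i$, where the matrices $A_i$ sum to the identity and
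have entries in the field generated by the coordinates of the $\eps_j$.

For $c\in\Q^2$, consider the automorphism of $F$ which sends $P_i$ to $P_i+c$ for
$i\in J$ and fixes the other generators. It fixes $F_{J'}$ and the velocity of
$\ray$, and it translates the initial point by $c$. If one of the two incidences
held, it would therefore hold for every rational translate of $\ray$. This is
impossible.
\end{proof}

\subsection{Finiteness}
By Observation~\ref{obs:weight}, the function $w$ is bounded on the exponents of
all disks. It remains to control $\xi$. For $\eta>0$, consider the open convex
cone
\[
C_\eta=\big\{p\ \big|\ |w(p)|<\eta\,\xi(p)\big\}.
\]

\begin{lm}\label{lm:cone}
For each $\eta>0$, there is a number $M$ with the following property. If a disk
with label $J$, exponent $k$ and end point $p$ satisfies $\pm\xi(k)>M$, then
$p\in P_i\pm C_\eta$ for some $i\in J$.
\end{lm}

\begin{proof}
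We treat the positive sign. Choose $M_0\geq1$ such that every disk with
$\xi(k)>M_0$ has velocity in $C_\eta$. Let $M=2^{|I|}M_0$. Starting at $p$, follow
the disk backwards. At each unmarked vertex, continue along an incoming disk for
which $\xi$ of the exponent is largest. This step divides $\xi$ by at most $2$,
and it occurs at most $|I|$ times. So, $\xi$ stays greater than $M_0$. In
particular, we never enter a trivial disk, and we arrive at a marked vertex $P_i$.
All the edges traversed have velocity in $C_\eta$. Hence, $p-P_i\in C_\eta$.
\end{proof}

\begin{cor}\label{cor:finite}
\mbox{}
\begin{enumerate}
\item\label{it:fa} Only finitely many types with a given exponent have non-empty
cell.
\item\label{it:fb} Only finitely many cells meet a given compact set disjoint from
the lines $L_i$.
\item\label{it:fc} If $w(u)\neq0$, only finitely many cells meet a sufficiently
short segment $P_i+[-\tau,\tau]u$.
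\end{enumerate}
\end{cor}

\begin{proof}
Choose $\eta$ so that $P_j\notin P_i+C_\eta$ for all $i,j$. By
Lemma~\ref{lm:cone}, the incoming exponents at a marked vertex satisfy
$|\xi|\leq M$. At an unmarked vertex, we cannot have $\xi>M$ for one incoming
exponent and $\xi<-M$ for the other. Otherwise the vertex would lie in
$(P_i+C_\eta)\cap(P_j-C_\eta)$, which is empty. So, if $k$ is the outgoing
exponent, both incoming exponents satisfy $|\xi|\leq|\xi(k)|+M$. The number of
vertices is bounded. Hence, the exponent of a disk bounds the exponents of all its
edges, and~\ref{it:fa} follows.

For small $\eta$, the sets in~\ref{it:fb} and~\ref{it:fc} miss all the cones
$P_j\pm C_\eta$. By Lemma~\ref{lm:cone}, the disks ending in these sets have
bounded exponents. Now apply~\ref{it:fa}.
\end{proof}

In particular, finitely many disks end at a general point.

\subsection{The two quadrants}

\begin{lm}\label{lm:quad}
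Let $D$ be a non-trivial disk with end point $p$, exponent $k$ and velocity $v$.
\begin{enumerate}
\item\label{it:qa} If $p\in U_+$, then $k\geq0$.
\item\label{it:qb} Suppose $p_j$ is less than the $j^{th}$ coordinate of every
$P_i$. Then $v_j<0$ in index $0$, and $v_j<1$ in index $2$.
\item\label{it:qc} If $p\in U_-$ and $D$ has index $2$, then $k<e_1$ or $k<e_2$.
\end{enumerate}
\end{lm}

\begin{proof}
Each part is proved by induction on the number of vertices. Let $q$ be the last
vertex.

For~\ref{it:qa}, we show that $v_j>0$ whenever $p$ lies in the half-plane where the
$j^{th}$ coordinate exceeds that of every $P_i$. This is clear if $q$ is outside
the half-plane. Otherwise $q$ is unmarked. Then $v_j=v'_j+v''_j$, where $v'_j>0$
and $v''_j\geq0$ by induction. So, $p\in U_+$ implies $k>-\eps_I$. Since
$k\in\Lambda$, condition~\eqref{eq:eps} gives $k\geq0$.

For~\ref{it:qb}, if $q$ is outside the half-plane in question, then $v_j<0$.
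Otherwise $q$ is unmarked and $v'_j<0$. Moreover, $v''_j<0$ in index $0$ and
$v''_j\leq1$ in index $2$.

For~\ref{it:qc}, since $k<v$, it suffices to show $v<e_1$ or $v<e_2$. Suppose
$q\in U_-$. Then $v'<0$ by~\ref{it:qb}, and $v''\leq e_j$ for some $j$ by
induction or by triviality. So, $v<e_j$. Suppose $q\notin U_-$. Then one coordinate
of $v$ is negative, and the other is less than $1$ by~\ref{it:qb}.
\end{proof}

\begin{cor}\label{cor:empty}
If $J\neq\emptyset$ and $E(J,d)\neq\emptyset$, there is no tropical spin curve
with label $J$ and root in $U_-$.
\end{cor}

\begin{proof}
Suppose $D_1,\ldots,D_h$ is such a curve. By Lemma~\ref{lm:quad}\ref{it:qc}, we can
subtract $e_1$ or $e_2$ from the exponent of each $D_j$ and obtain a negative
vector. Let $m<0$ be the sum of these vectors. By Observation~\ref{obs:weight}, we
have $m\in\alpha_J+\Z^2$ and $w(m)=\delta_J$. For $k\in E(J,d)$, the two
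coordinates of $k-m$ are then positive integers with sum $1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:wall}}\label{sec:wall}

\subsection{Vector fields}
We use differential forms in the basis $d\log z^{e_1}$, $d\log z^{e_2}$. Let
\[
\vol=z^\rho\,d\log z^{e_1}\wedge d\log z^{e_2}.
\]
For $\rho=(1/r,1/s)$, we have $\vol=rs\,dx\wedge dy$. The derivation $X_m$ is
Hamiltonian:
\begin{equation}\label{eq:ham}
X_m(f)\,\vol=d(z^{m+\rho})\wedge df .
\end{equation}

\begin{lm}\label{lm:bracket}
We have $[X_m,X_{m'}]=\det(m+\rho,\,m'+\rho)\,X_{m+m'}$.
\end{lm}

\begin{proof}
Write $\mu=m+\rho$ and $\mu'=m'+\rho$. The commutator sends $z^k$ to $z^{k+m+m'}$
times
\begin{multline*}
\det(\mu',k)\det(\mu,m')-\det(\mu,k)\det(\mu',m)\\
=\det(\mu,\mu')\det(\mu+\mu',k)-\det(\mu,\rho)\det(\mu',k)
+\det(\mu',\rho)\det(\mu,k).
\end{multline*}
By the Pl\"ucker relation, the last two terms sum to
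$-\det(\mu,\mu')\det(\rho,k)$. Finally, $\mu+\mu'-\rho=m+m'+\rho$.
\end{proof}

\subsection{Marked vertices}\label{ssec:marked}
By a \emph{series} we mean a formal sum $\sum c_\mu z^\mu$ over
$\mu\in\rho+\Lambda$, with $c_\mu\in R$, such that $w$ is bounded on its support. A
series can be differentiated and multiplied by elements of $R[\Lambda]$. It has
finitely many terms with $\xi(\mu)$ in any bounded interval. A series, or a form
whose coefficients are series, is \emph{finite} if it has finitely many terms.

Fix $i\in I$. For $c\in\Z$, define the series
\[
B_c=\sum_{n\in\Z^2,\ w(n)=c}\gamma_i(n)\,z^{\beta_i+n}.
\]
Since $(\beta_i+n)_j\,\gamma_i(n)=\gamma_i(n-e_j)$, we have $dB_c=B_{c-1}\,dW_0$.
Let $V\in R[\Lambda]$ have nilpotent coefficients, and put
\[
H(V)=\sum_{h\geq0}\frac{V^h}{h!}B_{d_i-1-h},\qquad
H'(V)=\sum_{h\geq0}\frac{V^h}{h!}B_{d_i-2-h}.
\]
Differentiating term by term, we obtain
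\begin{equation}\label{eq:dH}
dH(V)=H'(V)\,d(W_0+V).
\end{equation}

The definition of $W(p)$ makes sense for every $p\in\R^2$, coefficient by
coefficient. Let $W_i=W_0+V_i$ be obtained from $W(P_i)$ by setting $t_i=0$. By
Corollary~\ref{cor:finite}\ref{it:fc}, we have $W_i\in R[\Lambda]$. By
Lemmas~\ref{lm:cells} and~\ref{lm:generic}, each coefficient of $W$ not involving
$t_i$ is constant near $P_i$.

Say that a ray \emph{issues from} $P_i$ if its last vertex is the marked vertex at
$P_i$. The unordered collections of $h$ incoming disks at this vertex have
generating function $V_i^h/h!$. Hence,
\begin{equation}\label{eq:issue}
\sum_{\ray\text{ issues from }P_i}\Mult(\ray)\,t_{J(\ray)}\,z^{m(\ray)+\rho}
=(-1)^{d_i}t_i\,H(V_i),
\end{equation}
where $J(\ray)$ and $m(\ray)$ are the label and the exponent.
Equations~\eqref{eq:ham} and~\eqref{eq:dH} then give
\begin{equation}\label{eq:sumzero}
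\sum_{\ray\text{ issues from }P_i}X_\ray(W_i)=0 .
\end{equation}

\subsection{Jumps of the potential}
A \emph{chain} is a finite real linear combination of oriented polyhedra in
$\R^2$, possibly unbounded, taken up to subdivision. Fix $J$ and $k$, and denote by
$[f]_{J,k}$ the coefficient of $t_Jz^k$ in $f$. By
Corollary~\ref{cor:finite}\ref{it:fa}, the function $[W]_{J,k}$ is a finite linear
combination of indicator functions of cells. Using the standard orientation, we
view it as a $2$-chain.

Along a ray $\ray$, the function $[X_\ray W]_{J,k}$ is piecewise constant. It
involves only cells with label disjoint from that of $\ray$. If it is not
identically zero, then $\ray$ is an incoming ray of a type with exponent $k$ and
non-empty cell. This happens for finitely many $\ray$. So, we have a $1$-chain
\[
Y_{J,k}=\sum_\ray\,[X_\ray W]_{J,k}\cdot\ray .
\]

\begin{prop}\label{prop:jump}
We have $\partial[W]_{J,k}=Y_{J,k}$. In other words, $W$ jumps only across rays,
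and each ray $\ray$ contributes $X_\ray W$ to the jump from its right to its left.
\end{prop}

\begin{proof}
We use induction on $|J|$. For $J=\emptyset$, both sides vanish. Let
$J\neq\emptyset$ and $v=k+\eps_J$. For a point $q$, let $S(q)$ be the half-line
$q+\R_{>0}v$, oriented by $v$. For an interval $\sigma$ oriented by a vector $v'$
transverse to $v$, let $S(\sigma)$ be the region $\sigma+\R_{>0}v$, oriented by
$(v',v)$. Then
\[
\partial S(\sigma)=\sigma+S(\partial\sigma).
\]
The cells of index $2$ were described in the proof of Lemma~\ref{lm:cells}. The
sign in the multiplicity of the last vertex is $\sgn\det(v',v'')=\sgn\det(v',v)$.
Therefore,
\[
[W]_{J,k}=S(Y_{J,k}).
\]
It suffices to show $\partial Y_{J,k}=0$.

If $f$ is a piecewise constant function on $\ray$, then $-\partial(f\cdot\ray)$ is
the initial point weighted by the initial value of $f$, plus the points of
discontinuity weighted by the jumps of $f$. We apply this to
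$f=[X_\ray W]_{J,k}$. By Lemma~\ref{lm:generic}, the initial point $q$ of $\ray$ is
not on the boundary of any cell involved in $f$. So, the initial value is
$[X_\ray W(q)]_{J,k}$. By the same lemma, $\ray$ meets the boundaries of these cells
transversally and misses their corners. By induction, the jumps of $f$ come from the
rays $\ray'$ with label disjoint from that of $\ray$. A crossing with $\ray'$ at a
point $q$ contributes the jump
\begin{equation}\label{eq:cross}
\sgn\det(v_{\ray'},v_\ray)\,[X_\ray X_{\ray'}W(q)]_{J,k},
\end{equation}
where $v_\ray,v_{\ray'}$ are the velocities. Only finitely many
terms~\eqref{eq:cross} are non-zero, because each of them gives a type with exponent
$k$ and non-empty cell.

Now take an unordered pair of rays $\ray,\ray'$ with disjoint labels crossing at $q$.
Their two terms~\eqref{eq:cross} sum to
\[
-\sgn\det(v_\ray,v_{\ray'})\,\big[[X_\ray,X_{\ray'}]W(q)\big]_{J,k}.
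\]
The pair also gives a ray $\ray''$ with unmarked last vertex $q$. By
Lemma~\ref{lm:bracket},
\[
X_{\ray''}=\sgn\det(v_\ray,v_{\ray'})\,[X_\ray,X_{\ray'}].
\]
So, the initial term of $\ray''$ cancels the two jumps. This accounts for all the
jumps and for all the rays with unmarked last vertex. The initial terms of the rays
issuing from $P_i$ cancel by~\eqref{eq:sumzero}.
\end{proof}

\begin{cor}\label{cor:cross}
Let $\ell$ be an oriented line defined over $F$, and let $q\in\ell\setminus F^2$ lie
on none of the $L_i$. Let $W^{\mathrm l},W^{\mathrm r}$ be the values of $W$ near $q$
to the left and to the right of $\ell$. Put $X=\sum_{\ray\ni q}\pm X_\ray$, where the
sign compares the orientations of $\ray$ and $\ell$. Then
\[
W^{\mathrm l}=W^{\mathrm r}+X(W^{\mathrm r}).
\]
Moreover, $t_{J(\ray)}t_{J(\ray')}=0$ for any rays $\ray,\ray'$ through $q$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:finite}\ref{it:fb}, finitely many cells meet a neighborhood of
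$q$. The only line through $q$ defined over $F$ is $\ell$. So, the rays through $q$
lie on $\ell$, and their labels pairwise intersect by Observation~\ref{obs:indep}. By
Lemma~\ref{lm:generic}, for each such ray, $\ell$ bounds no cell with disjoint label.
Hence, $X_\ray W(q)=X_\ray(W^{\mathrm r})$. Now apply Proposition~\ref{prop:jump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
By Lemma~\ref{lm:quad}\ref{it:qa}, the cells meeting $U_+$ have non-negative
exponents. Since $w$ is bounded, there are finitely many such cells by
Corollary~\ref{cor:finite}\ref{it:fa}. The quadrant $U_+$ misses the lines $L_i$. So,
Corollary~\ref{cor:cross} applies at each of the finitely many points where the path
meets a ray or the boundary of a cell. Its last assertion shows that
$1+X=\prod_{\ray\ni q}\exp(\pm X_\ray)$, with the factors in any order.
\end{proof}

\section{Proofs of Theorems~\ref{thm:open} and~\ref{thm:closed}}\label{sec:periods}

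\subsection{Periods}
Until Section~\ref{ssec:end}, we take $\rho>0$ with irrational coordinates, as
permitted by Section~\ref{ssec:conv}. Then $\G$ is finite and non-zero on
$\rho+\Lambda$. Define an $R$-linear functional on finite $2$-forms by
\[
\int e^{-W_0}\,z^\mu\,d\log z^{e_1}\wedge d\log z^{e_2}=\G(\mu),
\qquad\mu\in\rho+\Lambda .
\]
For $\mu>0$, this is the integral over $x,y>0$. Let $W=W_0+V$, where
$V\in R[\Lambda]$ has nilpotent coefficients. We define $\int e^{-W}\omega$ by
expanding $e^{-V}$, which is a finite sum. The relation $\Gamma(a+1)=a\Gamma(a)$
gives Stokes' formula: for every finite $1$-form $\theta$,
\begin{equation}\label{eq:stokes}
\int e^{-W}\big(d\theta-dW\wedge\theta\big)=0 .
\end{equation}
In particular, for every finite series $G$,
\begin{equation}\label{eq:exact}
\int e^{-W}\,dG\wedge dW=0 .
\end{equation}

For a general point $Q$, define the \emph{period}
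\[
Z(Q)=\int e^{-W(Q)}\,\vol\ \in R .
\]
Expanding the exponential, we find that for $J\neq\emptyset$ the coefficient of $t_J$
in $Z(Q)$ is
\begin{equation}\label{eq:ZN}
(-1)^{|J|}\,\G(\rho+\{\alpha_J\})\,N^c(J,d;Q).
\end{equation}

\subsection{A local calculation}
Equation~\eqref{eq:exact} can fail for an infinite series $G$, even when
$dG\wedge dW$ is finite. For a series $G$, let $G^>$ be the sum of its terms with
$\xi(\mu)>0$. We use the notation of Section~\ref{ssec:marked}.

\begin{lm}\label{lm:local}
Let $W=W_0+V$, where $V\in R[\Lambda]$ has nilpotent coefficients. Then the form
$dH(V)^>\wedge dW$ is finite, and
\[
\int e^{-W}\,dH(V)^>\wedge dW=\G(\beta_i).
\]
\end{lm}

\begin{proof}
For $\lambda\in\R$, write
\[
W_\lambda=W_0+\lambda V,\qquad G=H(\lambda V)^>,\qquad G'=H'(\lambda V)^> .
\]
The truncation commutes with $d$. Up to finitely many terms, it also commutes with
multiplication by elements of $R[\Lambda]$. So, by~\eqref{eq:dH}, the form
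\[
\theta=dG-G'\,dW_\lambda
\]
is finite. Hence, $dG\wedge dW_\lambda=\theta\wedge dW_\lambda$ is finite, and
\[
f(\lambda)=\int e^{-W_\lambda}\,dG\wedge dW_\lambda
\]
is a polynomial in $\lambda$.

We show that $f$ is constant. Since $\partial_\lambda H(\lambda V)=VH'(\lambda V)$,
the series $\partial_\lambda G-VG'$ is finite. By~\eqref{eq:exact}, it does not
contribute to $f'$. Using $d\theta=-dG'\wedge dW_\lambda$, we obtain
\begin{align*}
f'(\lambda)
&=\int e^{-W_\lambda}\big(d(VG')\wedge dW_\lambda+dG\wedge dV
-V\,dG\wedge dW_\lambda\big)\\
&=\int e^{-W_\lambda}\big(\theta\wedge dV-V\,d\theta-V\theta\wedge dW_\lambda\big)\\
&=-\int e^{-W_\lambda}\big(d(V\theta)-dW_\lambda\wedge V\theta\big).
\end{align*}
The last integral vanishes by~\eqref{eq:stokes}.

It remains to compute $f(0)$. Put
\[
T(\mu)=\frac{\G(\beta_i)}{\G(\mu)}\,z^\mu\,d\log z^{e_1}\wedge d\log z^{e_2}.
\]
For $\mu=\beta_i+n$, we have
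\[
\gamma_i(n)\,d(z^\mu)\wedge dW_0=T(\mu+e_2)-T(\mu+e_1).
\]
The exponents in $H(0)^>=B_{d_i-1}^>$ form a progression $\mu^0+j(e_1-e_2)$ with
$j\geq0$. So, the sum telescopes to $T(\mu^0+e_2)$, and $f(0)=\G(\beta_i)$.
\end{proof}

\subsection{Variation of the period}

\begin{prop}\label{prop:period}
The period $Z$ is constant on the general points of each component of
$\R^2\setminus\bigcup_iL_i$. Across $L_i$, in the direction of increasing $w$, it
changes by
\[
-(-1)^{d_i}\,\G(\beta_i)\,t_i .
\]
\end{prop}

\begin{proof}
Two general points of one component lie in the interior of a compact convex subset
of it. By Corollary~\ref{cor:finite}\ref{it:fb}, finitely many lines defined over $F$
cut this subset into chambers on which $W$ is constant. For adjacent chambers,
Corollary~\ref{cor:cross} gives $W^{\mathrm l}=W^{\mathrm r}+X(W^{\mathrm r})$ with
$X(W^{\mathrm r})^2=0$. So, the two periods differ by
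\[
-\int e^{-W^{\mathrm r}}X(W^{\mathrm r})\,\vol,
\]
which vanishes by~\eqref{eq:ham} and~\eqref{eq:exact}. This proves the first claim.

For the second claim, we cross $L_i$ at the point $P_i$. Choose a vector $u$ with
$w(u)>0$ and with slope not in $F$. All but countably many points of $P_i+\R u$ are
general. By Corollary~\ref{cor:finite}\ref{it:fc}, the potential $W(P_i\pm\tau u)$ is
a fixed element $W^\pm\in R[\Lambda]$ for all small $\tau>0$. Both $W^+$ and $W^-$
reduce to $W_i$ modulo $t_i$.

We compute each coefficient of $W^+-W^-$ by Proposition~\ref{prop:jump}, following a
sufficiently small half-circle counterclockwise from $P_i-\tau u$ to $P_i+\tau u$.
Only rays whose closure contains $P_i$ contribute. By Lemma~\ref{lm:generic}, their
labels contain $i$. So, the jump across such a ray is $\pm X_\ray(W_i)$.

By Corollary~\ref{cor:finite}\ref{it:fc}, finitely many rays contain $P_i$ in their
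interior. A ray with initial point $P_i$ issues from $P_i$. Indeed, if its last vertex
were unmarked, one of the two incoming rays would contain $P_i$ and have a label not
containing $i$. The half-circle crosses a ray issuing from $P_i$ exactly when its
velocity satisfies $\det(v,u)>0$, and it does so from right to left. Now
\[
2\det(v,u)=\xi(v)w(u)-w(v)\xi(u),
\]
and $w(v)$ is bounded. So, with finitely many exceptions, these are the rays whose
exponent satisfies $\xi(m+\rho)>0$. By~\eqref{eq:ham} and~\eqref{eq:issue},
\[
(W^+-W^-)\,\vol=(-1)^{d_i}t_i\,d\big(H(V_i)^>+G\big)\wedge dW_i
\]
for a finite series $G$. Since $t_i^2=0$, the period changes by
\[
-(-1)^{d_i}t_i\int e^{-W_i}\,d\big(H(V_i)^>+G\big)\wedge dW_i .
\]
Lemma~\ref{lm:local} and equation~\eqref{eq:exact} complete the proof.
\end{proof}

\begin{cor}\label{cor:ident}
\mbox{}
\begin{enumerate}
\item\label{it:ia} For $|J|\geq2$, the number $N^c(J,d;Q)$ is the same for all general
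points $Q$.
\item\label{it:ib} For general $Q\in U_+$, we have $N^c(\{i\},d;Q)=(-1)^{d_i}$.
\item\label{it:ic} For general $Q\in U_+$, we have $N^c(J,d;Q)=0$ whenever $|J|\geq2$
and $E(J,d)\neq\emptyset$.
\end{enumerate}
\end{cor}

\begin{proof}
Part~\ref{it:ia} follows from Proposition~\ref{prop:period} and~\eqref{eq:ZN}. Let
$Q\in U_+$ and $Q_-\in U_-$ be general. Every line $L_i$ separates them, so
\[
Z(Q)=Z(Q_-)-\sum_{i\in I}(-1)^{d_i}\G(\beta_i)\,t_i .
\]
By Corollary~\ref{cor:empty}, the coefficient of $t_J$ in $Z(Q_-)$ vanishes if
$J\neq\emptyset$ and $E(J,d)\neq\emptyset$. This includes the case $J=\{i\}$, because
$\alpha_i+d_ie_1\in E(\{i\},d)$. Parts~\ref{it:ib} and~\ref{it:ic} now follow
from~\eqref{eq:ZN}.
\end{proof}

\subsection{The correspondence}\label{ssec:end}
We return to $\rho=(1/r,1/s)$. The number $N^c(J,d;Q)$ is a sum over a finite set of
curves which does not depend on $\rho$. The sum is continuous at $\rho=(1/r,1/s)$ in
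two cases. If $Q\in U_+$, all exponents are non-negative, so the factors
$\G(\rho+k^1+\cdots+k^h)$ have positive arguments. If $\{\alpha_J\}=(a/r,b/s)$ for a
twist $(a,b)$, no coordinate of these arguments is an integer, for any $Q$. Passing to
the limit, we obtain parts~\ref{it:ib} and~\ref{it:ic} of Corollary~\ref{cor:ident} in
full, and part~\ref{it:ia} in the second case.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The first claim follows from Observation~\ref{obs:weight} and
Lemma~\ref{lm:quad}\ref{it:qa}. Using the same points $P_i$, $Q$ and the same vectors
$\eps_i$ for all $d\leq\bar d$, define the system
\[
\nu(J,d,k)=(-1)^{|J|-1}N(J,d,k;Q).
\]
The disks with empty label are the two trivial ones. So, $\nu$ satisfies condition~(i)
of Theorem~\ref{thm:gkt}. For a partition of $J$ into $h$ parts, the signs
$(-1)^{|J_j|-1}$ multiply to $(-1)^{|J|+h}$. Therefore,
\begin{equation}\label{eq:AN}
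\CA(J,d;\nu)=N^c(J,d;Q).
\end{equation}
Conditions~(ii) and~(iii) are thus parts~\ref{it:ib} and~\ref{it:ic} of
Corollary~\ref{cor:ident}. By Theorem~\ref{thm:gkt}, we have $\nu=\nu^\s$ for some
$\s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Since $d_0\geq0$, we have $\delta_I+1<w(\{\alpha_I\})$. So, $E(I,d)$ is empty. For
$Q\in U_+$, the claim follows from~\eqref{eq:AN} and~\eqref{eq:gktclosed}.
Corollary~\ref{cor:ident}\ref{it:ia} extends it to all general $Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rankone}}\label{sec:rankone}

\subsection{The far chamber}

\begin{lm}\label{lm:far}
Suppose $b_i=0$ for all $i$. Fix the second coordinate of $Q\in U_+$, and let the first
be sufficiently large. Then, at the last vertex of every non-trivial disk of index $2$
ending at $Q$, the trivial disk with exponent $e_2$ meets a ray with $m_2=-1$. In
particular, the exponent of the disk satisfies $k_2=0$.
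\end{lm}

\begin{proof}
Finitely many cells meet $U_+$. So, we need only consider a type whose cell contains
points with the given second coordinate and arbitrarily large first coordinate. These
points have the form $q_0+\tau'v'+\tau v$ with $\tau,\tau'>0$, where $q_0$ and $v'$ are
the initial point and the velocity of the incoming ray. By
Lemma~\ref{lm:quad}\ref{it:qa}, we have $k_2\geq0$ and hence $v_2>0$. Also $v'_2\neq0$.
It follows that $v'_2<0$ and that $\tau'$ is unbounded. Thus the last vertex can lie
below all the $P_i$.

The second coordinates of all exponents are integers. So, the exponent $m$ of the
incoming ray has $m_2\leq-1$. By Lemma~\ref{lm:quad}\ref{it:qb}, the other incoming disk
has $k''_2\leq0$ unless it is the trivial disk with exponent $e_2$. The claim follows
from $m_2+k''_2\geq0$.
\end{proof}

\subsection{Lagrange inversion}
Assume the hypotheses of Theorem~\ref{thm:rankone}. Put
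\[
p_i=a_i+r(d_i-1)\geq0,\qquad \kappa_J=r+\sum_{i\in J}p_i .
\]
By Lemma~\ref{lm:far} and Observation~\ref{obs:weight}, we have $W(Q)=g(x)+y^s$ with
\[
g(x)=x^r+\sum_{J\neq\emptyset}N_J\,t_J\,x^{\kappa_J}.
\]
Every set $E(J,d)$ contains $(\kappa_J/r,0)$. So, parts~\ref{it:ib} and~\ref{it:ic} of
Corollary~\ref{cor:ident} determine the whole period. After cancelling the integral in
$y$, they read
\begin{equation}\label{eq:one}
r\int_0^\infty e^{-g(x)}\,dx=\Gamma\big(\tfrac1r\big)
-\sum_{i\in I}(-1)^{d_i}\,\Gamma\big(\tfrac{a_i+1}{r}\big)\,t_i .
\end{equation}
The coefficient of $t_J$ on the left is $-\Gamma\big(\frac{\kappa_J+1}{r}\big)N_J$ plus
terms involving proper subsets of $J$. Hence, \eqref{eq:one} has at most one solution of
the given form.

To find it, let
\[
\phi(\lambda)=\sum_{i\in I}c_i\,t_i\,\lambda^{p_i+1},\qquad
c_i=\frac{(-1)^{d_i}\,\Gamma\big(\frac{a_i+1}{r}\big)}
{r\,\Gamma\big(\frac{a_i+1}{r}+d_i\big)} .
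\]
The substitution $x=\lambda-\phi(\lambda)$ is an automorphism of the polynomial ring over
$R$. It fixes the origin and is the identity modulo the $t_i$. For $g=\lambda^r$, the left
side of~\eqref{eq:one} is therefore
\[
r\int_0^\infty e^{-\lambda^r}\big(1-\phi'(\lambda)\big)\,d\lambda
=\Gamma\big(\tfrac1r\big)-\sum_{i\in I}r\,c_i\,\Gamma\big(\tfrac{a_i+1}{r}+d_i\big)\,t_i,
\]
which is the right side. By Lagrange inversion,
\[
\lambda^r=x^r+\sum_{j\geq1}\frac1{j!}\,\frac{d^{j-1}}{dx^{j-1}}
\big(r\,x^{r-1}\phi(x)^j\big).
\]
So, $\lambda^r$ has the required form, and
\[
N_I=r\,\frac{(\kappa+l-1)!}{\kappa!}\prod_{i\in I}c_i .
\]
This proves Theorem~\ref{thm:rankone}. \qed

\subsection{Examples}

\begin{ex}\label{ex:one}
Let $I=\{1\}$ and $d_1=0$. Write $\beta_1=(\beta',\beta'')$. The rays with exponents
$\alpha_1-e_1$ and $\alpha_1-e_2$ have multiplicities $1/\beta''$ and $1/\beta'$. The
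first meets a trivial disk with exponent $e_1$ in a vertex of multiplicity $\beta''$. The
second meets a trivial disk with exponent $e_2$ in a vertex of multiplicity $\beta'$. The
two resulting cells lie on opposite sides of the line $P_1+\R(\alpha_1+\eps_1)$, and a
general point of $U_+$ lies in exactly one of them. So,
\[
W(Q)=x^r+y^s+t_1x^{a_1}y^{b_1}.
\]
\end{ex}

\begin{ex}
Let $I=\{1,2\}$ with $d_i=b_i=0$ and $a_1+a_2\geq r$. Take $P_2>P_1$ and $Q$ as in
Lemma~\ref{lm:far}. A disk of index $2$ with label $I$ ending at $Q$ must use a ray with
exponent $m=\alpha_I-e_1-e_2$.

Each ray with label $\{i\}$ points up and to the left, or down and to the right. Two such
rays with exponents summing to $m$ point into opposite quadrants, so they do not meet. By
Corollary~\ref{cor:empty}, no disk of index $2$ with label $\{2\}$ ends at $P_1$. The only
possibility left is that the disk of Example~\ref{ex:one} ends at $P_2$, where
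$n=(-1,-1)$. This marked vertex has multiplicity $1$. The last vertex contributes
\[
\det(m+\rho,\,e_2)=\frac{a_1+a_2-r+1}{r}.
\]
So, $\nu(I,0,\alpha_I-e_1)=-(a_1+a_2-r+1)/r$, which is the value required by
condition~(iii) of Theorem~\ref{thm:gkt}.
\end{ex}

\end{document}
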